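# Constrained and unconstrained BRST–BFV Lagrangians for half-integer higher spins: off-shell equivalence and classification of Weyl-like symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The constrained BRST–BFV action for a half-integer spin field of mixed symmetry in $d$-dimensional Minkowski space is studied through the representation theory of $osp(1|2k)$. Put $N=d$ for massless and $N=d+1$ for massive fields. For every Young diagram with fewer than $N$ rows we determine when the constrained field is non-zero and when its action has a Weyl-like symmetry. Such a symmetry exists exactly when the Lagrangian equations are weaker than the BRST equations. A complete classification was previously known only for two rows. In all other cases, which include every propagating field, a local invertible change of variables turns the unconstrained action into the constrained one plus a derivative-free action for auxiliary fields. The two formulations therefore admit the same interactions to all orders. We also show that the off-shell constraints of arXiv:1803.04678 are not gauge invariant for spin $(5/2,3/2)$, and we use amended ones.

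## 1 Introduction

Free higher-spin (HS) fermions of mixed symmetry obey Labastida's generalization [4] of the Fang–Fronsdal equations [3]. The corresponding Lagrangians were built by Campoleoni, Francia, Mourad and Sagnotti [5]. The BRST–BFV method gives two further descriptions. In the unconstrained one, the $\gamma$-trace and Young conditions are converted by means of a Verma module and included in the BRST operator [7, 8, 2]. In the constrained one, they are imposed off shell on fields and gauge parameters; for bosons see [9].

Reshetnyak [1] proposed the constrained formulation for fermions with $k\le[(d-1)/2]$ rows. His main theorem asserts that both formulations reproduce the Poincaré irreducibility conditions. It compares spaces of solutions, and massive fields in odd $d$ are reached only by extrapolation. Alkalaev, Chekmenev and Grigoriev [10] obtained a constrained first-order action by homological reduction, and Chekmenev [11] extended it to massive fields. We use their form of the action.

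Two questions remained. The first arises because a constrained action is varied only along the constraint subspace, so its equations may be weaker than the BRST equations. This does happen in low dimensions, where Weyl-like symmetries appear. They were classified in [5] for two index families, with classes of examples for more families. It was left undecided which candidates survive the triple $\gamma$-trace constraint [6]. The second question is whether the two BRST actions are equivalent off shell. This matters for the comparison of their interaction vertices [12].

We solve the following problems:

1. Off-shell reduction of the unconstrained action to the constrained one by a local change of variables, for any mass and in even and odd dimensions.
2. Equivalence of the interactions in the two formulations.
3. A necessary and sufficient condition for the constrained field to be non-zero.
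4. Classification of the Weyl-like symmetries for an arbitrary number of rows.

The tools are central characters and translation functors, which are standard in representation theory [17]. Section 2 collects the facts we need, and Section 3 defines the two actions. Section 4 solves problems 1 and 2 and finds the particle content. Section 5 solves problems 3 and 4 and contains the main Theorem. Examples, including a counterexample to Statement 4 of [1], are in Section 6. The Appendix contains a cohomology computation.

A field of spin $(\lambda_1+\frac12,\dots,\lambda_k+\frac12)$ is labelled by the diagram $\lambda$, whose column lengths are $\lambda'_1\ge\lambda'_2\ge\dots$. The metric is mostly plus, and $A=0,\dots,N-1$ with $N\ge2$. We set $p_A=-i\partial_A$ for $A<d$, and $p_d=m\neq0$ in the massive case. Repeated indices are summed.

## 2 On lowest-weight modules of $osp(1|2k)$

The superalgebra $\mathfrak g=osp(1|2k)$ is generated by odd elements $T_i,T_i^+$. Put $G_{ij}=\frac12\{T_i^+,T_j\}$. Let $\mathfrak n^-$ be spanned by $T_i$, $\{T_i,T_j\}$ and $G_{rs}$ with $r<s$, and let $\mathfrak n^+$ be its Hermitian conjugate. The roots of $\mathfrak n^+$ are $e_i$, $e_i+e_j$ and $e_s-e_r$. They generate a cone $\Gamma_+$.

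A vector has weight $\kappa\in\mathbb Z^k$ if $G_{ii}=\kappa_i+\frac{N-2}2$ on it. We put
$$
z_i(\kappa)=\kappa_i+\tfrac{N-1}2-i,\qquad |\kappa|=\sum_i\kappa_i. \tag{2.1}
$$
All modules have finite-dimensional weight spaces and weights bounded below. Parity shifts are ignored.

A vector in a module $X$ is *primitive* if $\mathfrak n^-$ annihilates it. A non-zero primitive vector lying in $\mathfrak n^+X$ is called *null*. If $X$ has a non-degenerate invariant Hermitian form, the null vectors are the primitive vectors orthogonal to all primitive vectors.

Denote by $\Delta(\kappa)$ the Verma module of lowest weight $\kappa$. For $gl(k)$-dominant $\kappa$, let $\Delta_{\mathfrak p}(\kappa)$ be its largest quotient on which $gl(k)$ acts locally finitely. Let $\mathbb U$ be the $(2k+1)$-dimensional module. We use four known facts.

**F1** [15]. Finite-dimensional $\mathfrak g$-modules are completely reducible.

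**F2** [13, 14]. The centre of $U(\mathfrak g)$ acts on a primitive vector by the symmetric polynomials in the $z_i^2$. In particular, the quadratic Casimir element acts by $\mathcal C(\kappa)=\sum z_i^2$. There is also an even element that anticommutes with $T_i,T_i^+$ and acts on a primitive vector by $\prod z_i$.

Multiplied by $(-1)^{|\kappa|}$ on each weight space, this last element commutes with $\mathfrak g$. We call two weights *linked* if they have the same invariants
$$
\{z_1^2,\dots,z_k^2\}\ \text{(as a multiset)},\qquad (-1)^{|\kappa|}\prod_i z_i. \tag{2.2}
$$
Every module is a direct sum of generalized eigenspaces $X^{[\kappa]}$ of these operators, called blocks. Different blocks are orthogonal for any invariant form.

**F3** [13, 16]. If $z_i(\mu)+z_j(\mu)=-1$ with $i\ne j$, then $\Delta(\mu)$ contains $\Delta(\mu+e_i+e_j)$. If $z_j(\mu)=-\frac12$, then $\Delta(\mu)$ contains $\Delta(\mu+e_j)$. The maps are given by Šapovalov elements. They are injective because $U(\mathfrak n^+)$ has no zero divisors.

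**F4** (the tensor identity, as in [17]). The functor $-\otimes\mathbb U$ is exact and self-adjoint. The module $\Delta(\kappa)\otimes\mathbb U$ is filtered by $\Delta(\kappa)$ and the $\Delta(\kappa\pm e_i)$, with lower weights occurring as submodules. The same holds for $\Delta_{\mathfrak p}$, with non-dominant weights omitted.

Extend a diagram $\lambda$ by infinitely many empty rows and put $Z_\lambda=\{z_i(\lambda):i\ge1\}$. The numbers in $\frac{N-1}2+\mathbb Z$ that are missing from $Z_\lambda$ are the *holes*
$$
h_c=\tfrac{N-3}2+c-\lambda'_c,\qquad c=1,2,\dots \tag{2.3}
$$
Call $z\in Z_\lambda$ *unpaired* if $z=0$ or $-z\notin Z_\lambda$. Let $u_1>u_2$ be the two largest unpaired elements. We call $\lambda$ **resonant** if
$$
u_1>0\quad(N\text{ even}),\qquad\qquad u_1+u_2>0\quad(N\text{ odd}). \tag{2.4}
$$
A diagram with $2\lambda'_1\le N-1$ has no negative holes, so it is not resonant. This covers all diagrams considered in [1].

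## 3 BRST operators and Lagrangians for mixed-symmetry fermionic fields

### 3.1 Constrained formulation

Let $\mathcal S=\mathcal S_+\oplus\mathcal S_-$ be the Dirac spinors in the smallest even dimension that is at least $N$. The matrices $\gamma^A$ exchange the two chiralities. They are self-adjoint for a Hermitian form that pairs $\mathcal S_+$ with $\mathcal S_-$. A Klein factor makes them anticommute with the odd ghosts.

Introduce oscillators and ghosts with
$$
[a_i^A,a_j^{+B}]=\delta_{ij}\eta^{AB},\qquad \{\eta_i,\mathcal P_j^+\}=\{\mathcal P_i,\eta_j^+\}=\delta_{ij},
$$
and a commuting ghost $q$. The ghost numbers of $q,\eta_i^+,\mathcal P_i^+$ are $1,1,-1$. Put $F=\mathcal S\otimes\mathbb C[a^+]$, $t_0=\gamma\cdot p$, $t_i=\gamma\cdot a_i$, $l_i=a_i\cdot p$, and
$$
D=\eta_i^+l_i+l_i^+\eta_i,\qquad R=\eta_i^+\eta_i,\qquad \Omega=qt_0+D=p_A\Omega^A,
$$
$$
T_i=t_i+\eta_i\partial_q-2q\mathcal P_i,\qquad T_i^+=t_i^+-\eta_i^+\partial_q-2q\mathcal P_i^+. \tag{3.1}
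$$
Direct computation gives
$$
G_{ij}=a_i^+\!\cdot a_j+\eta_i^+\mathcal P_j+\mathcal P_i^+\eta_j+\tfrac{N-2}2\delta_{ij},\qquad \Omega^2=(q^2+R)\,p^2 .
$$
The operators (3.1) generate $\mathfrak g$. They anticommute with each $\Omega^A$ and commute with $q^2+R$. The weight of a state is the list of occupation numbers of the $k$ rows.

Eliminating the ghost of the wave operator, as in [10], leaves the space
$$
E=F\otimes W,\qquad W=\Lambda[\eta^+,\mathcal P^+]\otimes\mathbb C[q]\big/(q^2+R).
$$
Here $W$ is a finite-dimensional $\mathfrak g$-module, and $\Omega^2=0$ on $E$. On representatives $\chi=\chi^0+q\chi^1$ we have
$$
\Omega\chi=(D\chi^0-Rt_0\chi^1)+q\,(t_0\chi^0+D\chi^1), \tag{3.2}
$$
$$
T_i\chi=(t_i\chi^0+\eta_i\chi^1+2R\,\mathcal P_i\chi^1)+q\,(t_i\chi^1-2\mathcal P_i\chi^0). \tag{3.3}
$$
The Hermitian form
$$
B(\chi,\psi)=\langle\chi^0|\psi^1\rangle+\langle\chi^1|\psi^0\rangle
$$
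is non-degenerate and pairs ghost number $g$ with $1-g$. The operators $\Omega^A$ are self-adjoint for $B$. The operator $T_i^+$ is adjoint to $T_i$, as one checks using $[\mathcal P_i,R]=\eta_i$.

Let $V(\lambda)=\bigoplus_gV_g(\lambda)\subset E$ be the space of primitive vectors of weight $\lambda$, graded by ghost number. The constrained theory is
$$
S_C=\int d^dx\,B(\chi,\Omega\chi),\qquad \delta\chi=\Omega\xi,\qquad \chi\in V_0(\lambda),\quad \xi\in V_{-1}(\lambda). \tag{3.4}
$$
For $m=0$ the ghost-free part of $\chi$ is Labastida's field, and $\Omega\chi=0$ gives his equation [10]. The action has the form given in [1]. The constraints differ: there $\mathcal P_i\chi^1=0$ is imposed as a separate condition (see Section 6.1). Neither $V(\lambda)$ nor $B$ changes when empty rows are added, so we may enlarge $k$ at will.

The product of the chirality, $(-1)^{\deg q}$ and $(-1)^{|\kappa|}$ is self-adjoint and commutes with $\mathfrak g$ and $\Omega$. A spatial reflection exchanges its two eigenspaces, so everything below holds for each of them. To describe one irreducible field we keep the eigenspace in which, at weight $\lambda$, $\chi^0$ is $\mathcal S_+$-valued and $\chi^1$ is $\mathcal S_-$-valued. A projection of this kind is used for odd dimensions in [10].

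### 3.2 Unconstrained formulation

Following [2, 1], let $H'_\kappa$ be the Verma module whose lowest weight has coordinates (2.1) equal to $-z_i(\kappa)$. Explicitly, $G'_{ii}=-\kappa_i-\frac{N-4i}2$ on its vacuum.

For each root $\alpha$ of $\mathfrak n^+$ introduce ghost creation operators $c_\alpha^+,b_\alpha^+$, of weight $\alpha$ and ghost numbers $+1,-1$. For a $\mathfrak g$-module $X$, let $\mathcal K(X,H'_\kappa)$ be the subspace of $X\otimes H'_\kappa\otimes(\text{ghosts})$ in which the weight in $X$, the level in $H'_\kappa$ and the ghost weight add up to $\kappa$. This is the spin condition of [1], and the subspace is finite-dimensional. The same condition defines $\mathcal K(X,Y)$ for any subquotient $Y$ of $H'_\kappa$.

The BRST operator $Q_{\mathfrak g}$ of $\mathfrak g$, with the Cartan ghosts removed, is nilpotent on $\mathcal K$. It is self-adjoint for the form $B_U$, the product of $B$, the ghost scalar product and the Šapovalov form $K$ of $H'_\lambda$ [2]. The unconstrained action is
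$$
S_U=\int d^dx\,B_U\big(\chi,(\Omega+Q_{\mathfrak g})\chi\big),\qquad \chi\in\mathcal K(E,H'_\lambda),\quad gh(\chi)=0. \tag{3.5}
$$

To compare with [1], note that $Q_{\mathfrak g}$ depends on $q$ only through $q_i^+T_i+q_iT_i^+$, where $q_i,q_i^+$ are the ghosts of the odd roots. Put $\bar t_0=t_0-2q_i^+\mathcal P_i-2q_i\mathcal P_i^+$. Then $[\bar t_0,R]=-2(q_i^+\eta_i-q_i\eta_i^+)$, and the kernel of (3.5) on $(\chi^0,\chi^1)$ is
$$
K\begin{pmatrix}\bar t_0&\Delta Q\\ \Delta Q&-\frac12\{\bar t_0,R\}\end{pmatrix},
$$
where $\Delta Q$ collects the terms free of $q$ and $\partial_q$. Up to the choice of signature, this is the action in Section 3.1 of [1].

The form $K$ can have a kernel (Section 6.3), and the corresponding components drop out of $S_U$. We discard them. That is, we replace $H'_\lambda$ by its simple quotient $\bar H'_\lambda$ and write $\mathcal K=\mathcal K(E,\bar H'_\lambda)$. On this space $B_U$ is non-degenerate.

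## 4 Off-shell reduction of the unconstrained formulation

### 4.1 Splitting of the action

**Statement 1:** *If $\lambda$ is not resonant, all weights of $E^{[\lambda]}$ lie in $\lambda+\Gamma_+$, and its subspace of weight $\lambda$ is $V(\lambda)$. In particular, $B$ is non-degenerate on $V(\lambda)$.*

*Proof.* The space $E$ is a sum of polynomial $gl(k)$-modules. Hence the lowest weight $\mu$ of any simple subquotient is a Young diagram. Suppose $\mu$ is linked to $\lambda$. By (2.2), $Z_\mu$ is obtained from $Z_\lambda$ by reversing the signs of finitely many non-zero unpaired elements. We claim that $\mu_i\ge\lambda_i$ for all $i$.

If $u_1\le0$, only negative elements are reversed, and the claim is clear. Otherwise $N$ is odd and $u_2<-u_1<0$, so $0\notin Z_\lambda$. Each reversal changes $|\lambda|$ by an even number and changes the sign of $\prod z_i\ne0$. By (2.2) the number of reversals is therefore even. If $u_1$ is reversed, so is some $-y<-u_1$. The replacement $u_1\to y$, $-y\to-u_1$ increases both entries, which proves the claim.

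Thus $\lambda$ is the lowest possible weight in $E^{[\lambda]}$, and all vectors of weight $\lambda$ in this block are primitive. Conversely, every primitive vector of weight $\lambda$ lies in the block. Non-degeneracy follows from the orthogonality of blocks. ∎

**Statement 2:** *Let $\lambda$ be non-resonant. There is an orthogonal, derivative-free decomposition $\mathcal K=V(\lambda)\oplus\mathcal K^\perp$, and $Q_{\mathfrak g}$ has no cohomology on $\mathcal K^\perp$. There is also a Lorentz-invariant operator $U$ that preserves $B_U$ and the ghost number, is polynomial in $p$ together with its inverse, and satisfies*
$$
U^{-1}(\Omega+Q_{\mathfrak g})U=\Omega|_{V(\lambda)}\oplus Q_{\mathfrak g}|_{\mathcal K^\perp}. \tag{4.1}
$$
*Consequently,*
$$
S_U[U(\chi+\chi^\perp)]=S_C[\chi]+\int d^dx\,B_U(\chi^\perp,Q_{\mathfrak g}\chi^\perp). \tag{4.2}
$$

*Proof.* Write $E=E^{[\lambda]}\oplus E^\perp$, where $E^\perp$ is the sum of the other blocks. Both summands are stable under $\mathfrak g$ and the $\Omega^A$. This gives an orthogonal decomposition of $\mathcal K$, stable under $\Omega$ and $Q_{\mathfrak g}$.

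By Statement 1 and the spin condition, a vector of $\mathcal K(E^{[\lambda]},\bar H'_\lambda)$ contains no conversion oscillators and no ghosts $c^+,b^+$. This summand is therefore $V(\lambda)$, and $Q_{\mathfrak g}$ vanishes on it. The Appendix shows that $Q_{\mathfrak g}$ is acyclic on $\mathcal K^\perp=\mathcal K(E^\perp,\bar H'_\lambda)$.

On $\mathcal K^\perp$ choose a Lorentz-invariant algebraic operator $H$ with $\{Q_{\mathfrak g},H\}=1$ that preserves the ghost number of $E$. Replace $H$ by $\frac12(H+H^\dagger)$ and then by $HQ_{\mathfrak g}H$. After this, $H^\dagger=H$ and $H^2=0$.

Put $Q_s=Q_{\mathfrak g}+s\Omega$. The operator $\{Q_s,H\}=1+s\{\Omega,H\}$ commutes with $Q_s$ and $H$. Its inverse is a finite sum, because $\{\Omega,H\}$ raises the ghost number of $E$, which is bounded. Hence
$$
H_s=H\,(1+s\{\Omega,H\})^{-1}
$$
is self-adjoint and satisfies $\{Q_s,H_s\}=1$.

The operator $A_s=\frac12(H_s\Omega-\Omega H_s)$ is anti-self-adjoint. Since $\{Q_s,\Omega\}=0$, it satisfies $[Q_s,A_s]=\Omega$. Solve $\partial_sU_s=-A_sU_s$ with $U_0=1$. The iterative solution terminates, again because $A_s$ raises the ghost number of $E$. Then $U_s$ preserves $B_U$, and $\partial_s(U_s^{-1}Q_sU_s)=0$. Take $U=1\oplus U_1$. ∎

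The last term in (4.2) contains neither derivatives nor the mass. In the decomposition $\mathcal K^\perp=\operatorname{Im}Q_{\mathfrak g}\oplus\operatorname{Im}H$, the first summand consists of Stueckelberg fields. The second consists of auxiliary fields with a non-degenerate algebraic action.

**Corollary:** *Take finitely many fields with non-resonant diagrams, together with any other fields. Formal local Poincaré-invariant deformations of the free master action, modulo local canonical transformations, are in bijection in the constrained and unconstrained formulations.*

*Proof.* Equation (4.1) holds at all ghost numbers. So $U$ is a local canonical transformation, and it splits the master action into the constrained one and a sum of contractible pairs. Local functionals of the constrained fields are closed under the antibracket. Their inclusion into all local functionals induces an isomorphism in BRST cohomology [19]. A quasi-isomorphism of differential graded Lie algebras identifies their formal deformation problems [20]. ∎

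### 4.2 Particle content for massless and massive fields

Let $N\ge3$, and consider plane waves with real $N$-momentum $p\ne0$. For $p^2=0$, fix a null vector $n$ with $n\cdot p=1$. "Transverse" will mean orthogonal to $p$ and $n$.

**Statement 3:** *Let $\lambda$ be non-resonant. If $p^2\ne0$, every solution of the Lagrangian equations of (3.4) is pure gauge. If $p^2=0$, every gauge class of solutions contains exactly one ghost-free transverse spin-tensor $\Psi$ of Young type $\lambda$ with $t_0\Psi=t_i\Psi=0$.*

*Proof.* By Statement 1, the Lagrangian equations are $\Omega\chi=0$, and $V(\lambda)$ is a direct summand of the complex $(E,\Omega)$. It is enough to compute the cohomology of $E$ and then take primitive classes of weight $\lambda$.

Define $h(\chi^0+q\chi^1)=t_0\chi^1$. Equation (3.2) gives $\{\Omega,h\}=p^2$, which settles the case $p^2\ne0$.

For $p^2=0$, the operator $\Omega$ is nilpotent before the quotient by $q^2+R$ is taken. On that larger space it is a sum of three independent differentials:

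- $\mathcal P_i^+\to p\cdot a_i^+$, whose cohomology is the constants;
- $n\cdot a_i^+\to\eta_i^+$, whose cohomology is the constants;
- $qt_0$, whose cohomology is the $q$-independent part of $\ker t_0$, since $\ker t_0=\operatorname{Im}t_0$.

So the cohomology lies in ghost number zero and is represented by the transverse $\Psi$ with $t_0\Psi=0$. Multiplication by $q^2+R$ is injective, and its long exact sequence shows that $H^0(E)$ is the same space. The representatives are preserved by $\mathfrak n^-$. The primitive ones are exactly those of Young type that satisfy $t_i\Psi=0$. ∎

After the chirality projection, these $\Psi$ form the irreducible $Spin(N-2)$-module with highest weight $(\lambda_1+\frac12,\dots,\lambda_k+\frac12,\frac12,\dots)$, up to the sign of the last entry for even $N$. The module is non-zero exactly when $2\lambda'_1\le N-2$.

For $m\ne0$ take $n=(-p_0,\dots,-p_{d-1},m)/2m^2$. Then $\Psi$ has only $d$-dimensional indices. The matrices $\Gamma^A=i\gamma^d\gamma^A$, $A<d$, are Dirac matrices on $\mathcal S_+$, which has dimension $2^{[d/2]}$. The equation $t_0\Psi=0$ becomes $(\Gamma\cdot\partial-m)\Psi=0$. Even and odd $d$ are thus treated in the same way.

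## 5 Weyl-like symmetries of the constrained Lagrangians

### 5.1 Adding and removing a box

We now need null vectors for resonant diagrams. They will be built in $E\otimes\mathbb U$ and then transferred to $E$. In this subsection $k$ is taken large.

**Statement 4:** *Let the diagram $\nu$ be obtained by removing one box from $\lambda$.*

*(i) If $V(\lambda)\ne0$, then $V(\nu)\neq0$.*

*(ii) If $E^{[\nu]}\otimes\mathbb U$ contains a non-zero primitive vector of weight $\lambda$, so does $E$. The same holds for null vectors.*

*Proof.* Add a row with index $k+1$, and let $E'$ and $\mathfrak g'=osp(1|2k+2)$ be the enlarged objects. Grade both by the occupation number of the new row. Then $E'_{(0)}=E$ and $\mathfrak g'_{(1)}\cong\mathbb U$.

As a $\mathfrak g$-module, $E'_{(1)}$ is a direct sum of copies of $E$. Indeed, $N$ copies come from $a^{+A}_{k+1}$. The ghost part $W'_{(1)}$ has submodule $\eta^+_{k+1}W$ and quotient $\mathcal P^+_{k+1}W$, and this extension splits by F1. It therefore suffices to find the required vectors in $E'_{(1)}$.

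(i) A non-zero $v\in V(\lambda)$ generates a $gl(k+1)$-module of type $\lambda$, and all $T_i$ annihilate this module. By the branching rule it contains a $gl(k)$-highest vector of weight $\nu$ and degree one.

(ii) Let $I$ be the $\mathfrak g'$-module induced from $E^{[\nu]}$, with the generators of negative degree acting by zero. Then $I_{(1)}\cong E^{[\nu]}\otimes\mathbb U$, and the natural map $I\to E'$ is injective in degree zero.

Put $f(r)=(r+\frac{N-3}2-k)^2$. In degree $r$, the Casimir element of $\mathfrak g'$ equals that of $\mathfrak g$, plus $f(r)$, plus terms ending with a generator of negative degree. Its only generalized eigenvalue on $I$ is $\mathcal C(\nu)+f(0)$.

Suppose a non-zero primitive $w\in I_{(1)}$ of weight $\lambda$ maps to zero in $E'$. Then all generators of negative degree annihilate $w$, so
$$
\mathcal C(\lambda)-\mathcal C(\nu)=f(0)-f(1)=2k+2-N .
$$
The left side does not depend on $k$, so this fails for large $k$. Hence the image of $w$ is non-zero. It is primitive, and it is null if $w$ is null. ∎

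Let $x>0$ be an unpaired element of $Z_\lambda$. In each of the following cases, lowering one entry of $Z_\lambda$ defines a diagram $\nu$ with one box fewer.

| Case | Condition | Entry lowered |
|---|---|---|
| A | $x>1$, $\ x-1\notin Z_\lambda$, $\ 1-x\in Z_\lambda$ | $x\to x-1$ |
| B | $x=1$, $\ 0\in Z_\lambda$ | $0\to-1$ |
| C | $x=\frac12$ | $\frac12\to-\frac12$ |
| D | $x\ge1$, $\ \pm(x-1)\notin Z_\lambda$ | $x\to x-1$ |
| E | $x>1$, $\ \pm(x-1)\in Z_\lambda$ | $1-x\to-x$ |

**Statement 5:** *In cases A and B, if $V(\nu)\ne0$, then $V(\lambda)$ contains a null vector. In case C, the same conclusion holds if $V(\lambda)\ne0$. In cases D and E, $V(\nu)\ne0$ implies $V(\lambda)\ne0$, and a null vector in $V(\nu)$ gives one in $V(\lambda)$.*

*Proof.* By Statement 4 we may work in $E^{[\nu]}\otimes\mathbb U$. Put $\theta X=(X\otimes\mathbb U)^{[\nu]}$. This functor is exact, and F4 gives a natural isomorphism
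$$
\operatorname{Hom}(X,E^{[\nu]}\otimes\mathbb U)=\operatorname{Hom}(\theta X,E). \tag{5.1}
$$

*Cases A, B, C.* In A and B, let $\mu$ be obtained from $\lambda$ by $(x,1-x)\to(x-1,-x)$. In C, let $\mu=\nu$. By F3, $\Delta(\lambda)\subset\Delta(\mu)$. We compute $\theta$ from F4 and (2.2).

- In A, the entry of absolute value $x$ must change to one of absolute value $x-1$. There is only one such entry in $\lambda$ and one in $\mu$, and both changes give $\nu$. So $\theta\Delta(\lambda)\cong\theta\Delta(\mu)\cong\Delta(\nu)$.
- In B, the entry $0$ must change to $\pm1$. One choice gives the pair $(1,-1)$, which is $\nu$. The other gives $(1,1)$ or $(-1,-1)$, for which the second invariant in (2.2) has the opposite sign. Again both modules are isomorphic to $\Delta(\nu)$.
- In C, both modules have submodule $\Delta(\mu)$ and quotient $\Delta(\lambda)$.

In each case the inclusion $\theta\Delta(\lambda)\subset\theta\Delta(\mu)$ is an equality, since the characters agree. The hypothesis gives a non-zero map from this module to $E$. By (5.1) there is a map $\Delta(\mu)\to E^{[\nu]}\otimes\mathbb U$ that is non-zero on $\Delta(\lambda)$. The generator of $\Delta(\lambda)$ lies in $\mathfrak n^+\Delta(\mu)$, so its image is null.

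*Cases D, E.* Here $\theta\Delta_{\mathfrak p}(\lambda)=\Delta_{\mathfrak p}(\nu)$. In D there is no other candidate weight. In E the only other candidate, $x-1\to x$, is not dominant.

Thus (5.1) is a bijection $v\mapsto w_v$ from $V(\nu)$ onto the primitive vectors of weight $\lambda$ in $E^{[\nu]}\otimes\mathbb U$. The components of $w_v$ along $\mathbb U$ lie in $U(\mathfrak g)v$. If $v$ is null, invariance of $B$ gives $B(U(\mathfrak g)v,U(\mathfrak g)v')=0$ for all $v'\in V(\nu)$. Then $w_v$ is orthogonal to every $w_{v'}$ in the non-degenerate product form, so it is null. ∎

**Statement 6:** *If $\lambda$ is resonant and $V(\lambda)\ne0$, then $V(\lambda)$ contains a null vector.*

*Proof.* We use induction on $|\lambda|$. Let $x$ be the smallest positive unpaired element. By minimality, $x-1$ is paired whenever it is positive and belongs to $Z_\lambda$. So one of the cases A–E applies, and $V(\nu)\ne0$ by Statement 4. Cases A–C are settled by Statement 5.

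In cases D and E, the unpaired elements of $Z_\nu$ are those of $Z_\lambda$ with $x$ replaced by $x-1$. For even $N$ we have $x-1>0$. For odd $N$, the integer $u_1+u_2$ decreases by at most one, and it can never equal zero. In both cases $\nu$ is resonant. By induction $V(\nu)$ has a null vector, and Statement 5 applies. ∎

### 5.2 Existence of the constrained field

**Statement 7:** *Let $\lambda'_1\le N$. Then $V_0(\lambda)\ne0$ if and only if*
$$
\lambda'_2\le N/2\qquad\text{or}\qquad\lambda'_1+\lambda'_3\le N. \tag{5.2}
$$
*If (5.2) fails, the whole space $V(\lambda)$ vanishes.*

*Proof.* Put $r=[N/2]$.

*Sufficiency.* By F1, the ghost vacuum generates a simple summand of $W$. It has $G_{ii}=-1$ on the vacuum. Its dual is generated over $\mathfrak n^-$ by one vector, with the standard defining relations $G_{i,i+1}=0$ and $T_1^3=0$ on that vector. Primitive vectors in a tensor product are $\mathfrak n^-$-maps from the dual of one factor to the other. Therefore any $\Psi\in F$ of Young type $\lambda$ with $t_1^3\Psi=0$ is the ghost-free part of an element of $V_0(\lambda)$.

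Choose complex vectors $v_1,\dots,v_N$ with $v_a\cdot v_b=\delta_{a+b,N+1}$. Choose a spinor $s\ne0$ annihilated by $\gamma\cdot v_1,\dots,\gamma\cdot v_r$. Put
$$
\Psi=\prod_c\det\big(v_a\cdot a_i^+\big)_{a,i\le\lambda'_c}\;s .
$$
The $c$-th determinant equals $\zeta_c\cdot a_1^+$, where $\zeta_c$ is a combination of $v_1,\dots,v_{\lambda'_c}$ with coefficients independent of $a_1^+$. Since $t_1^3=t_1\,(a_1\cdot a_1)$, each term of $t_1^3\Psi$ contains a factor $(\zeta_b\cdot\zeta_c)(\gamma\cdot\zeta_e)s$ with $b,c,e$ distinct.

The scalar product vanishes unless $\lambda'_b+\lambda'_c>N$. In that case, either condition in (5.2) forces $\lambda'_e\le r$, and then $(\gamma\cdot\zeta_e)s=0$. Hence $t_1^3\Psi=0$.

*Necessity.* First suppose $\lambda'_3>r$, and let $v\in V(\lambda)$ be non-zero. In $F\otimes W$, the component of $v$ of minimal $F$-weight is primitive in $F$. Occupation numbers in $W$ are at most two, so this component is a $\gamma$-traceless Young spin-tensor with at least $\lambda'_3>N/2$ rows. Such spin-tensors vanish. Hence $V(\lambda)=0$.

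Now suppose $c=\lambda'_3\le r$, condition (5.2) fails, and $V(\lambda)\ne0$. Then $\lambda$ contains the diagram $\nu_c$ with columns $(N+1-c,\,r+1,\,c)$. By Statement 4, $V(\nu_c)\ne0$.

With $y=\frac{N+3}2-c$, the first three holes of $\nu_c$ are $-y$, then $-\frac12$ (even $N$) or $0$ (odd $N$), then $y$. Adding a box to the third column raises the entry $y-1$ to $y$. The enlarged diagram falls under case D with $x=y$ if $N$ is even and $c=r$, and under case A otherwise. By Statement 5 its space $V$ is non-zero. If $c<r$, it contains $\nu_{c+1}$, and we repeat the argument. We end with a non-zero space for a diagram whose third column has length $r+1$, a contradiction. ∎

### 5.3 Classification

A *Weyl-like symmetry* of (3.4) is an algebraic shift $\delta\chi=f(x)\,w$, with constant $0\ne w\in V_0(\lambda)$ and arbitrary $f$, that leaves $S_C$ invariant.

**Theorem:** *Let $\lambda$ have at most $N-1$ rows. The constrained field is non-zero exactly when (5.2) holds. In that case the following are equivalent, for both $m=0$ and $m\neq0$:*

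1. *$S_C$ has a Weyl-like symmetry.*
2. *The Lagrangian equations of $S_C$ do not imply $\Omega\chi=0$.*
3. *$B$ is degenerate on $V(\lambda)$.*
4. *$\lambda$ is resonant.*
5. *One of the following holds:*
$$
\text{(a)}\quad \lambda'_2\le\tfrac N2\le\lambda'_1\ \text{ and }\ \lambda_j-j=\lambda'_1+1-N\ \text{ for some }j;
\qquad\qquad
\text{(b)}\quad \lambda'_2\ge\tfrac N2+1 .
$$

*If these conditions fail, and in particular if $2\lambda'_1\le N-1$, the constrained and unconstrained actions are equivalent off shell in the sense of (4.2). For $N\ge3$ they then have the particle content of Statement 3.*

*Proof.* The first and last assertions are Statements 7, 2 and 3. The equivalence of 3 and 4 is Statements 1 and 6.

*Equivalence of 4 and 5.* Suppose $\lambda'_2\le N/2$. Then $h_2>0$, so the only possible positive unpaired element is $x=-h_1=\lambda'_1-\frac{N-1}2$. It is positive and belongs to $Z_\lambda$ exactly under condition (a). For odd $N$ we then also have $0\in Z_\lambda$, so $u_1+u_2=x>0$.

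Suppose instead $\lambda'_2>N/2$. Then $h_2\le0$, and (5.2) gives $h_1+h_3=N+1-\lambda'_1-\lambda'_3>0$. If $h_2<0$, which is condition (b), both $-h_1$ and $-h_2$ are positive unpaired elements, and $\lambda$ is resonant. If $h_2=0$, then $N$ is odd and $u_1+u_2=-h_1-h_3<0$, so $\lambda$ is not resonant.

*An injectivity property.* Take $k=\lambda'_1\le N-1$. We claim that a vector $w\in E$ of ghost number $g\le0$ with $\Omega^Aw=0$ for all $A$ is zero.

Let $w_{\rm top}$ be the part of $w$ of highest degree in $a^+$. By (3.2), $a_i^{+A}\eta_iw_{\rm top}=0$ for all $A$. Regard the $a_i^+$ as $k$ generic, and hence linearly independent, vectors. Then $\eta_iw_{\rm top}=0$, so $w_{\rm top}$ contains no $\mathcal P^+$. Since $g\le0$, it must be a ghost-free vector $\Psi$.

At the degree of $\Psi$, the $q$-component of (3.2) now reads $\gamma^A\Psi+a_i^{+A}\phi_i=0$ for some $\phi_i$. Because $k\le N-1$, there is a non-null vector orthogonal to all the $a_i^+$. Contracting with it gives $\Psi=0$, which proves the claim.

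*Conditions 1 and 2 each imply 3.* Let $B$ be non-degenerate on $V(\lambda)$. The Lagrangian equations say that $\Omega\chi\in V_1$ is orthogonal to $V_0$, so they give $\Omega\chi=0$. A shift by $fw$ is a symmetry exactly when every $\Omega^Aw$ is orthogonal to $V_0$. Then $\Omega^Aw=0$, and so $w=0$.

*Condition 3 implies 1 and 2.* The modules $W_g$ and $W_{1-g}$ are paired non-degenerately, so they have the same character. By F1 they are isomorphic, and hence so are $E_g$ and $E_{1-g}$. There is therefore a null vector of ghost number $g\le0$.

The operators $\Omega^A$ send null vectors to null vectors or to zero. By the injectivity property, we can apply them repeatedly to reach a null $w\in V_0$. Moreover, $\Omega^Aw\neq0$ for some $A$. For every $f$, the vector $\Omega(fw)$ is orthogonal to $V_0$. So $fw$ is both a Weyl-like shift and a solution of the Lagrangian equations, while $\Omega(fw)\ne0$ for a suitable $f$. ∎

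## 6 Examples

### 6.1 Spin $(5/2,3/2)$ and the off-shell constraints

In our conventions, Statement 4 of [1] imposes on fields and gauge parameters the Young conditions together with
$$
t_i\chi^0+\eta_i\chi^1=0,\qquad t_i\chi^1-2\mathcal P_i\chi^0=0,\qquad \mathcal P_i\chi^1=0. \tag{6.1}
$$
For one row this agrees with (3.3) on fields and gauge parameters. Take $\lambda=(2,1)$ and $N>2$. For any $\gamma$-traceless vector-spinor field $\rho_A$, put
$$
\xi_{AB}=\frac{2\gamma_A\rho_B-N\gamma_B\rho_A}{N^2-4},\qquad\text{so that}\qquad \gamma^A\xi_{AB}=0,\quad \gamma^B\xi_{AB}=-\rho_A .
$$
The gauge parameter
$$
\xi^0=\big(\mathcal P_1^+a_1^{+A}a_2^{+B}-\mathcal P_2^+a_1^{+A}a_1^{+B}\big)\xi_{AB},\qquad \xi^1=\mathcal P_1^+\mathcal P_2^+\,a_1^{+A}\rho_A
$$
satisfies (6.1) and the Young condition. However, by (3.2),
$$
\mathcal P_1\,\delta\chi^1=\mathcal P_1(t_0\xi^0+D\xi^1)=\mathcal P_1^+\mathcal P_2^+\;p^A\rho_A ,
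$$
which is non-zero in general. So the constraints (6.1) are not gauge invariant. The differential condition that is treated as redundant in [1] reads $p^A\rho_A=0$ in this example.

The discrepancy comes from setting the $q^2$-terms to zero instead of using $q^2=-R$. The constraints $T_i\chi=0$ in (3.3), which are those induced in [10], are gauge invariant.

### 6.2 Diagrams with at most three rows

The Theorem gives the following complete list of Weyl-invariant actions with $k\le3$ rows and $k<N$.

| Rows | $N=2$ | $N=3$ | $N=4$ | $N=5$ | $N=6$ |
|---|---|---|---|---|---|
| 1 | $(1)$ | | | | |
| 2 | | $(1,1)$ | $(s,1)$ | | |
| 3 | | | $(1,1,1)$, $(s,2,1)$, $(s,2,2)$ | $(s,1,1)$ | $(s,t,1)$ |

The first entry is the two-dimensional gravitino. The series $(s,1)$ is known from [5, 6]. Statement 7 also shows that the field $(s,3)$ vanishes in two dimensions, which accounts for the cancellation of this candidate noted there.

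The diagrams $(s,t,2)$ at $N=5$ give non-zero fields and satisfy the equation in (a) with $j=3$. They nevertheless have no Weyl-like symmetry. This is an effect of the second invariant in (2.2), which the Casimir operators alone do not detect.

### 6.3 A kernel of $K$

For even $N$, the vector $(T_1'^+)^{2\lambda_1+N-3}|0\rangle$ is null in $H'_\lambda$. For $N=8$ and $\lambda=(5,5,5)$, its descendant $(G'_{21})^5(G'_{31})^5(T_1'^+)^{15}|0\rangle$ has level $\lambda$ and so occurs in the field vector. Thus $K$ need not be invertible even for a propagating field. This is why Statement 2 is proved for the simple quotient.

## 7 Conclusion

For half-integer spin fields with fewer than $N$ rows, we have found exactly when the constrained BRST–BFV field exists and when its action has Weyl-like symmetries. In every other case, the constrained action is an orthogonal summand of the unconstrained one, and the complement is auxiliary. This replaces the on-shell equivalence asserted in [1] by a local off-shell equivalence. It holds for massive fields in odd dimensions as well, and it extends to interactions.

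Two questions are not settled here. For $N$ or more rows, Statements 1 and 6 still decide whether $B$ is degenerate on a non-zero $V(\lambda)$, but we have not related this to conditions 1 and 2 of the Theorem. For resonant diagrams, we have not determined the content of the unconstrained action.

## Appendix: Acyclicity of the other blocks

Let $X$ be a block of $E$ that is not linked to $\lambda$. We show that $\mathcal K(X,\bar H'_\kappa)$ is $Q_{\mathfrak g}$-acyclic for every $\kappa$ linked to $\lambda$.

**Verma modules.** The first step is the usual vanishing argument of semi-infinite cohomology [18]. Write $Q_{\mathfrak g}=d_++d_-$, where $d_+$ adds one $c^+$ and $d_-$ removes one $b^+$. Then $d_-$ is the homology differential of $\mathfrak n^+$ with coefficients in $X\otimes H'_\kappa\otimes\mathbb C[c^+]$.

This coefficient module is free over $U(\mathfrak n^+)$, because $H'_\kappa$ is. So the $d_-$-homology is represented by the vectors that contain no $b^+$ and have $H'_\kappa$ in its vacuum. These vectors form a $Q_{\mathfrak g}$-subcomplex, namely the weight-$\kappa$ part of the cochain complex of $\mathfrak n^-$. All complexes are finite-dimensional, and therefore
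$$
H^\bullet\big(\mathcal K(X,H'_\kappa),Q_{\mathfrak g}\big)=H^\bullet(\mathfrak n^-,X)_\kappa=\operatorname{Ext}^\bullet\big(\Delta(\kappa),X\big),
$$
where Ext is taken in the category of weight modules.

The operators of F2 are natural endomorphisms of every weight module, so they act on Ext in the same way through either argument. Their eigenvalues on $\Delta(\kappa)$ and $X$ differ. Hence Ext vanishes.

**Simple quotients.** If $\kappa\notin\Gamma_+$, the complex is zero. For $\kappa\in\Gamma_+$ we use induction in the order defined by $\Gamma_+$.

The maximal submodule of $H'_\kappa$ has composition factors $\bar H'_{\kappa'}$ with $\kappa-\kappa'\in\Gamma_+\setminus\{0\}$. By F2, each such $\kappa'$ is linked to $\kappa$. Only finitely many factors contribute to $\mathcal K$, and they are acyclic by induction. Since $\mathcal K(X,-)$ is exact, the long exact sequence shows that $\mathcal K(X,\bar H'_\kappa)$ is acyclic. ∎
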